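\documentclass{amsart}

\usepackage{amssymb,amsmath,url}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\modcat}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dimv}{\underline{dim}}

\title{Shelling the cluster complex of an hereditary artin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every hereditary artin algebra, whether of finite, tame or wild type, has a shellable cluster complex. It follows that this complex is contractible whenever it is infinite, and that the fundamental group of the exchange graph is generated by cycles of rank two, as conjectured by Warkentin and by Kim and Yamazaki.
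\end{abstract}

\maketitle

Let $\Lambda$ be a basic hereditary artin algebra, with indecomposable projective modules $P(1),\ldots,P(n)$. All our modules have finite length. A module without self-extensions is called rigid, and an indecomposable rigid module is called exceptional. The cluster complex $\Delta=\Delta_\Lambda$ has one vertex for each isomorphism class of exceptional modules, and $n$ further vertices $P(i)[1]$. Given a finite set $V$ of vertices, write $V^+$ for the direct sum of the modules in $V$. Then $V$ is a face provided that $V^+$ is rigid and $\Hom(P(i),V^+)=0$ whenever $P(i)[1]\in V$. The facets all have $n$ vertices, and they correspond to the basic support-tilting modules, or to the cluster-tilting objects of \cite{BMRRT}. Two facets sharing a ridge (a face with $n-1$ vertices) are mutations of one another, and this relation defines the exchange graph.

Hubery proved in \cite{Hubery} that $\Delta$, with a greatest face adjoined, is an abstract simplicial polytope. The substance of his theorem is that any two facets containing a given face are joined by mutations fixing that face. This extended a result of Buan, Marsh, Reineke, Reiten and Todorov for quivers \cite{BMRRT}. It does not, however, describe the relations between mutations, nor the topology of $\Delta$.

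In finite representation type both are well understood, since $\Delta$ is the boundary of a convex polytope \cite{CFZ}. In particular it is shellable: its facets can be listed so that each one after the first meets the union of its predecessors in a non-empty union of ridges. Shellings were brought into tilting theory by Unger \cite{Unger}, and Demonet, Iyama and Jasso \cite{DIJ} constructed them for all $\tau$-tilting finite algebras, by ordering the facets according to their torsion classes. That order is of no use for listing infinitely many facets, since already for the Kronecker quiver it has infinite chains in both directions.

In tame type the homotopy type has been found more recently. Fomin, Shapiro and Thurston \cite{FST} treated the cluster complexes of surfaces, which include types $\widetilde A$ and $\widetilde D$. Qiu and Tang \cite{QT} showed that $\Delta$ is contractible for every Euclidean quiver, and deduced that the fundamental group of the exchange graph is generated by squares and pentagons. Yan and Zhu \cite[Theorem A.1]{YZ} obtained contractibility of the real cluster complex in all symmetrisable affine types. Warkentin \cite[Conjecture 8.15]{Warkentin} and Kim and Yamazaki \cite[Conjecture 1]{KY} conjectured that cycles of rank two generate the fundamental group for every acyclic cluster algebra. As far as we know, both this conjecture and the homotopy type of $\Delta$ have remained open for general wild algebras.

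Our main result, Theorem \ref{Main Thm}, is that $\Delta$ is shellable for every $\Lambda$, the facets being listed in a sequence indexed by positive integers. A shelling induces a shelling of each link, so this contains the connectedness theorem of \cite{Hubery}. It also shows that if $\Lambda$ is representation-infinite, then $\Delta$ is an increasing union of $(n-1)$-balls, hence contractible (Corollary \ref{contractible}), and that the faces with finite link make up a copy of $\mathbb R^{n-1}$ (Corollary \ref{open-ball}). The conjecture of Warkentin and Kim--Yamazaki follows as Corollary \ref{pi1}. The restriction to acyclic cluster algebras cannot simply be dropped, since this last corollary fails for the twice-punctured torus \cite[Remark 9.19]{FST}.

We start from the measure used in \cite{Hubery}. There an exceptional module $M$ is given the weight $\mu(M)=d(M)/\sqrt{\langle M,M\rangle}$, where $d$ is the length and $\langle-,-\rangle$ the Euler form, and facets are compared lexicographically through the increasing lists of their weights. This is not a shelling order. For example, take a linearly oriented quiver of type $A_7$ and denote the indecomposables by their supports. The link of the face $\{[1,1],[3,3],[6,6],[6,7],[1,7]\}$ is the pentagon with successive vertices
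\[ [1,3],\quad [1,4],\quad [3,4],\quad [3,7],\quad [5,7], \]
of weights $3,4,2,5,3$. Its first three edges have weights $(2,4)$, $(2,5)$ and $(3,3)$, and the third is disjoint from the first two.

We therefore look at the whole cone spanned by the dimension vectors of the modules in a facet, and not just at its rays. For a suitable positive additive function $d$ we order the facets by the maximum on this cone of
\[ h(y):=2d(y)-2\langle y,y\rangle. \]
On the ray through $M$ the maximum is $\mu(M)^2/2$. In wild type $h$ is not concave. The key point is that, nevertheless, $h$ can be stationary in the interior of a face only if the quadratic form is positive definite on the span of that face. This forces each facet to have a single local maximum. The facets which share a given maximum then form the part of a smaller cluster complex lying in a half-space, and this half-space contains only finitely many positive roots. We shell these finite complexes separately, using the Weyl group.

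The first two sections collect known material. Lemma \ref{gluing} is the shedding argument of Provan and Billera \cite{PB}. Propositions \ref{exchange} and \ref{link} are drawn from \cite{Hubery}; the statement about dimension vectors in the latter also appears in \cite{IT}.

Lemma \ref{cone-lemma} is a form of the description of joins in the weak order given in \cite{Dyer,HL}, and the induction in Proposition \ref{orthant} was suggested by the recursive description of shards in \cite{DST}. Lemma \ref{orthant-shelling} adapts the shelling of \cite{DIJ}. Theorem \ref{half-space}, on half-spaces, appears to be new; for an analogue in finite Coxeter complexes see \cite{EMR}.

Proposition \ref{critical} and Theorem \ref{unique-max} also appear to be new. The former relies on Vinberg's criterion for finite type \cite[Chapter 4]{Kac}, and the latter on a standard gradient argument. In finite type our order amounts to listing cones by their distance from a point, an idea used for hyperplane arrangements in \cite{LP}.

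\section{Shellings}

Let $\Sigma$ be a pure simplicial complex. We count the empty set as a face, and we allow $\Sigma=\{\emptyset\}$. The link of a face $F$ is the complex $\link_\Sigma F$ of those faces $V$ disjoint from $F$ for which $F\cup V\in\Sigma$.

A shelling of $\Sigma$ is an enumeration $T_1,T_2,\ldots$ of its facets, either finite or indexed by the positive integers, with the following property. For each $k$ there is a subset $R_k\subseteq T_k$ such that a face of $T_k$ lies in no earlier facet if and only if it contains $R_k$. For $k>1$ the set $R_k$ is non-empty, and $T_k$ meets its predecessors in the ridges $T_k\setminus\{X\}$ for $X\in R_k$. Hence any two facets of a shellable complex are joined by a chain of facets in which consecutive terms share a ridge. Moreover, the facets containing a face $F$ give a shelling of $\link_\Sigma F$, with the sets $R_k\setminus F$.

\begin{Lem}[Provan-Billera]\label{gluing}
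Let $\Sigma'\subseteq\Sigma$ be finite pure complexes of the same dimension, and let $F$ be a face of $\Sigma$. Suppose that
\begin{enumerate}
\item the facets of $\Sigma$ not in $\Sigma'$ are precisely those containing $F$;
\item $T\setminus\{X\}\in\Sigma'$ for each such facet $T$ and each $X\in F$;
\item $\link_\Sigma F$ is shellable.
\end{enumerate}
Then every shelling of $\Sigma'$ extends to a shelling of $\Sigma$.
\end{Lem}

\begin{proof}
Take a shelling $V_1,V_2,\ldots$ of the link, with subsets $R_k$, and append the facets $F\cup V_k$ in this order. A face of $F\cup V_k$ which does not contain $F$ lies in $\Sigma'$, by (2). A face $F\cup V$ with $V\subseteq V_k$ does not lie in $\Sigma'$, by (1), so it is new exactly when $V\supseteq R_k$. Thus the new faces are those containing $F\cup R_k$.
\end{proof}

\section{Rigid Modules and Perpendicular Categories}

Throughout, $\Lambda$ is a basic hereditary artin algebra of rank $n$ over a commutative artin ring $R$. In inductions we admit rank $0$, where $\Delta=\{\emptyset\}$. We number the simple modules so that $\Ext^1(S(i),S(j))=0$ for $i\leq j$, and we put
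\[ K=K_\Lambda:=K_0(\Lambda)\otimes\mathbb R, \quad \alpha_i:=\dimv S(i), \quad p_i:=\dimv P(i), \quad \dimv P(i)[1]:=-p_i. \]
Note that $p_i-\alpha_i$ is a non-negative combination of $\alpha_1,\ldots,\alpha_{i-1}$. Writing $\ell_R$ for length over $R$, the Euler form and its symmetrisation are
\[ \langle M,N\rangle=\ell_R\Hom(M,N)-\ell_R\Ext^1(M,N) \quad\textrm{and}\quad (x,y)=\langle x,y\rangle+\langle y,x\rangle. \]
Here, as elsewhere, a form is evaluated on a module or a vertex through its dimension vector. We have $\langle p_i,\alpha_j\rangle=\delta_{ij}\langle\alpha_i,\alpha_i\rangle$, so the Euler form is non-degenerate.

We identify a basic rigid module with the face consisting of its indecomposable summands. For a face $V$, we denote by $\spn V$ and $\cone V$ the subspace and the convex cone generated by the dimension vectors of its vertices. A rigid module is determined by its dimension vector \cite[Proposition 7]{Hubery}. Also, it follows from \cite[Proposition 9]{Hubery} and the triangular shape of the $p_i$ that the dimension vectors of the vertices of a facet form a basis of $K$.

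By \cite[Theorem 21]{Hubery}, the link in $\Delta$ of a face with $r$ vertices is isomorphic to the cluster complex of an hereditary artin algebra of rank $n-r$. In particular, each ridge lies in exactly two facets.

\begin{Prop}\label{exchange}
Let $V$ be a face of $\Delta$ which is not a facet. Then its link has distinct vertices $X$ and $X^\ast$ such that
\[ \dimv X+\dimv X^\ast\in\cone V. \]
If both are modules, then this sum lies in $\cone V^+$. If $V$ is a ridge, then $X$ and $X^\ast$ are the only vertices of its link.
\end{Prop}

\begin{proof}
Let $\sigma=\{j:P(j)[1]\in V\}$, and let $\Lambda_\sigma$ be the quotient of $\Lambda$ by the ideal generated by the corresponding idempotents. Then $V^+$ is a rigid $\Lambda_\sigma$-module which is not tilting. Let $X$ be an indecomposable summand of its Bongartz complement over $\Lambda_\sigma$. By \cite[Corollary 14]{Hubery} there is an exact sequence of one of the forms
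\[ 0\to X\to E\to X^\ast\to0 \quad\textrm{or}\quad 0\to\overline P(i)\to X\to E\to0, \]
with $E\in\add(V^+)$. In the first, $X^\ast$ is an indecomposable summand of the dual Bongartz complement. The sequence does not split, so $X^\ast\not\cong X$ and we are done.

In the second, $i$ lies neither in $\sigma$ nor in the support of $V^+$, and $\overline P(i)$ is the projective cover of $S(i)$ over $\Lambda_\sigma$. The kernel $P$ of $P(i)\to\overline P(i)$ is projective and is generated by the $P(j)$ for $j\in\sigma$, so it is a direct sum of such modules. We take $X^\ast=P(i)[1]$, so that $\dimv X+\dimv X^\ast=\dimv E-\dimv P\in\cone V$.
\end{proof}

For a module $F$, let $F^\perp$ be the category of modules $M$ with $\Hom(F,M)=0=\Ext^1(F,M)$, and define ${}^\perp F$ dually. These are exact abelian subcategories, closed under extensions. If $F$ is basic rigid with $r$ summands, then each of them is equivalent to the module category of a basic hereditary artin algebra of rank $n-r$ \cite[Theorem 16]{Hubery}.

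\begin{Prop}[Hubery, Igusa-Todorov]\label{link}
Let $F$ be a basic rigid module and identify $F^\perp$ with $\modcat\Gamma$. Then $K=\spn F\oplus K_\Gamma$, and there is an isomorphism $\link_\Delta F\to\Delta_\Gamma$, $X\mapsto X'$, such that
\[ \dimv X-\dimv X'\in\spn F \quad\textrm{for each vertex }X. \]
\end{Prop}

\begin{proof}
By \cite[Theorem 16]{Hubery}, the indecomposable projectives of $F^\perp$ are the quotients of the summands of the Bongartz complement of $F$ by submodules in $\add(F)$. This gives the decomposition of $K$. Comparing dimensions, we see that $\spn F$ is the space of all $x$ with $\langle x,K_\Gamma\rangle=0$.

We use the isomorphism constructed in the proof of \cite[Theorem 21]{Hubery}, in its dual form. There are three kinds of vertex $X$. If $X$ is a module whose minimal right $\add(F)$-approximation is injective, then $X'$ is the cokernel and the claim is clear. In the other two cases $X'=P'[1]$ for an indecomposable projective $P'$ of $F^\perp$; let $I'$ be the corresponding injective of $F^\perp$. Either $X=P(i)[1]$ and $I'$ is the injective envelope of $S(i)$, or else $X$ is a summand of the relative dual Bongartz complement and $I'=\tau\overline X$, where $\overline X$ is indecomposable, non-projective, and the kernel of an epimorphism from $X$ to a module in $\add(F)$. In both cases we obtain, for all $M\in F^\perp$,
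\[ \langle X',M\rangle=-\langle P',M\rangle=-\langle M,I'\rangle=\langle X,M\rangle. \]
Hence $\dimv X-\dimv X'\in\spn F$.
\end{proof}

Finally we need torsion classes. To a face $V$ we attach the torsion class
\[ \mathcal T(V):=\{M:\Ext^1(V^+,M)=0,\ \Hom(P(i),M)=0\textrm{ for all }P(i)[1]\in V\}. \]
For a facet $T$ this is $\Fac T^+$, the class of modules generated by $T^+$ \cite[Lemma 10]{Hubery}. Moreover
\begin{equation}\label{contains}
V\subseteq T \quad\textrm{if and only if}\quad V^+\in\mathcal T(T)\subseteq\mathcal T(V),
\end{equation}
since the right hand side implies that $V\cup T$ is a face. In particular, a facet is determined by its torsion class.

\begin{Thm}[Demonet-Iyama-Jasso]\label{DIJ-thm}
Let $T$ be a facet and $\mathcal U$ a torsion class strictly containing $\mathcal T(T)$. Then $T$ has a mutation $T^\ast$ with $\mathcal T(T)\subsetneq\mathcal T(T^\ast)\subseteq\mathcal U$.
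\end{Thm}

This is proved in \cite[Theorem 3.1]{DIJ} for finite dimensional algebras over any field. Each block of $\Lambda$ is finite dimensional over its centre, which is a field, and both facets and torsion classes decompose according to the blocks.

\section{Roots and Inversion Sets}

The numbers $2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ form a symmetrisable generalised Cartan matrix. Let $W$ be its Weyl group, generated by the reflections $s_i$ of $K$ in the $\alpha_i$. It preserves $K_0(\Lambda)$ and the symmetric form. By a root we shall always mean a real root, so an element of $\Phi=\bigcup_iW\alpha_i$, and we write $\Phi^+$ for the set of positive roots. The reflection in any root belongs to $W$, and no two positive roots are proportional. Our general reference is \cite{Kac}.

The dimension vector of an exceptional module is a positive root \cite{CB,Ringel}. If $F^\perp=\modcat\Gamma$ as in Proposition \ref{link}, then the simple $\Gamma$-modules are exceptional $\Lambda$-modules. Consequently every positive root of $\Gamma$ is a positive root of $\Lambda$.

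We also have the familiar formula
\begin{equation}\label{projective-roots}
p_i=s_1s_2\cdots s_{i-1}(\alpha_i).
\end{equation}
Indeed, $\langle\alpha_a,\alpha_j\rangle=0$ for $a<j$. So, as the reflections are applied in turn, $\langle-,\alpha_j\rangle$ keeps its initial value if $j\geq i$, whereas for $j<i$ it is made zero by $s_j$ and remains zero afterwards.

The inversion set $\inv(w):=\Phi^+\cap w(-\Phi^+)$ is finite and determines $w\in W$. If $ws_i$ is longer than $w$, then $\inv(ws_i)=\inv(w)\cup\{w\alpha_i\}$, and this happens exactly when $w\alpha_i$ is positive. On the other side,
\[ \inv(s_iw)=\begin{cases}\{\alpha_i\}\cup s_i\inv(w)&\textrm{if }\alpha_i\notin\inv(w),\\ s_i(\inv(w)\setminus\{\alpha_i\})&\textrm{if }\alpha_i\in\inv(w).\end{cases} \]

We call a linear form $\psi$ on $K$ admissible if it vanishes on no root and is negative on only finitely many positive roots. In this case $\psi s_i$ is again admissible, and it is negative on one fewer positive root if $\psi(\alpha_i)<0$. It follows that the admissible forms are precisely the elements of the open chambers
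\[ \{\psi:\psi(w\alpha_i)>0\textrm{ for all }i\}, \quad w\in W. \]
For $\psi$ in the chamber of $w$ we have $\inv(w)=\{\beta\in\Phi^+:\psi(\beta)<0\}$.

\begin{Lem}\label{cone-lemma}
Let $C\subseteq K$ be a convex cone containing only finitely many positive roots. Then one of the inversion sets contained in $C$ contains all the others.
\end{Lem}

\begin{proof}
The set $L=\{w:\inv(w)\subseteq C\}$ is finite. Draw an arrow $w\to ws_i$ whenever both elements lie in $L$ and $ws_i$ is the longer. Inversion sets increase along arrows, and each element of $L$ can be reached from $1$.

Suppose that $w\to ws_i$ and $w\to ws_j$ with $i\neq j$. Then $w\alpha_i$ and $w\alpha_j$ lie in $C\cap\Phi^+$, so $w$ sends every positive root of the dihedral group generated by $s_i$ and $s_j$ into $C\cap\Phi^+$. This group is therefore finite, and its longest element $u$ satisfies $\inv(wu)=\inv(w)\cup w\inv(u)\subseteq C$. The two reduced words for $u$ give paths to $wu$ from both $ws_i$ and $ws_j$. By the diamond lemma \cite{Newman}, all maximal paths starting at $1$ end at the same element, and this element has the required property.
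\end{proof}

For an admissible form $\psi$, let $O_\psi$ be the cone generated by those $n$ of the vectors $\pm p_1,\ldots,\pm p_n$ on which $\psi$ is negative. We call this the orthant of $\psi$.

\begin{Prop}\label{orthant}
Let $\psi$ be admissible. Then there is an admissible form $\phi$ with $O_\phi=O_\psi$ such that every positive root on which $\phi$ is negative lies in this orthant.
\end{Prop}

\begin{proof}
Set $O=O_\psi$. It is enough to find $w\in W$ such that $\inv(w)$ is contained in $O$ and contains every $p_i$ lying in $O$, for we may then take any $\phi$ in the chamber of $w$. By \eqref{projective-roots} this is a statement about the Cartan matrix alone, and we prove it by induction on $n$, the case $n=0$ being trivial.

Write $s=s_1$. Let $K'$ be the span of $\alpha_2,\ldots,\alpha_n$, and let $W'$ be generated by $s_2,\ldots,s_n$. The vectors \eqref{projective-roots} for this smaller system are $sp_2,\ldots,sp_n$. The restriction of $\psi s$ to $K'$ is admissible, and if $O'$ is its orthant, then $O$ is generated by $sO'$ together with one of $\pm\alpha_1$. By induction there is some $u\in W'$ such that $\inv(u)$ is contained in $O'$ and contains $sp_i$ whenever $i\geq2$ and $p_i\in O$. (The inversion set of $u$ is the same for $W'$ as for $W$.)

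If $\psi(\alpha_1)<0$, then $\inv(su)=\{\alpha_1\}\cup s\inv(u)$, so we can take $w=su$.

If $\psi(\alpha_1)>0$, then the cone $sO$ is generated by $O'$ and $\alpha_1$, so it contains both $\inv(u)$ and $\inv(s)=\{\alpha_1\}$. It contains only finitely many positive roots, because the admissible form $\psi s$ is negative on its non-zero elements. Lemma \ref{cone-lemma} now gives $v\in W$ with
\[ \{\alpha_1\}\cup\inv(u)\subseteq\inv(v)\subseteq sO. \]
Then $\inv(sv)=s(\inv(v)\setminus\{\alpha_1\})$ lies in $O$ and contains $s\inv(u)$, so we can take $w=sv$.
\end{proof}

\section{Half-Spaces in the Cluster Complex}

Given an admissible form $\psi$, let $\Delta(\psi)=\Delta_\Lambda(\psi)$ be the full subcomplex of $\Delta$ on the vertices $X$ with $\psi(X)<0$. It depends only on the chamber containing $\psi$.

\begin{Lem}\label{pure}
The complex $\Delta(\psi)$ is finite, and is pure of dimension $n-1$.
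\end{Lem}

\begin{proof}
Finiteness holds because distinct exceptional modules give distinct positive roots. Let $V\in\Delta(\psi)$ have fewer than $n$ vertices, and take $X$ and $X^\ast$ as in Proposition \ref{exchange}. Then $\psi(X)+\psi(X^\ast)\leq0$, and neither term is zero. So one of $X$ and $X^\ast$ can be added to $V$.
\end{proof}

\begin{Lem}\label{orthant-shelling}
Let $\phi$ be admissible, and suppose that every positive root on which $\phi$ is negative lies in $O_\phi$. Then $\Delta(\phi)$ is shellable.
\end{Lem}

\begin{proof}
By Lemma \ref{pure} and our assumption, the facets of $\Delta(\phi)$ are those facets $T$ of $\Delta$ with $\cone T\subseteq O_\phi$. We first describe them using torsion classes.

The coefficient of $p_i$ in a vector $y$ has the same sign as $\langle y,\alpha_i\rangle$. If $S(i)\in\mathcal T(T)$, then $\langle X,\alpha_i\rangle\geq0$ for all $X\in T$. If not, then $\Hom(T^+,S(i))=0$, so $\langle X,\alpha_i\rangle\leq0$ for all $X\in T$. In either case some inequality is strict, since $\spn T=K$. Put $I=\{i:\phi(p_i)<0\}$ and consider the torsion class
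\[ \mathcal U:=\{M:\Hom(M,S(j))=0\textrm{ for all }j\notin I\}. \]
We have shown that $T\in\Delta(\phi)$ if and only if $\mathcal T(T)$ contains $S(i)$ for all $i\in I$ and is contained in $\mathcal U$.

Now list the facets of $\Delta(\phi)$ so that $T'$ precedes $T$ whenever $\mathcal T(T')\supsetneq\mathcal T(T)$. For a facet $T$, let $R(T)$ be the set of $X\in T$ such that $T\setminus\{X\}$ lies in an earlier facet. A face of $T$ not containing $R(T)$ clearly lies in an earlier facet.

Suppose instead that $R(T)\subseteq V\subseteq T$. We claim that $\mathcal T(T)=\mathcal U\cap\mathcal T(V)$. Otherwise Theorem \ref{DIJ-thm} gives a mutation $T^\ast$ with
\[ \mathcal T(T)\subsetneq\mathcal T(T^\ast)\subseteq\mathcal U\cap\mathcal T(V). \]
Then $T^\ast$ is a facet of $\Delta(\phi)$ preceding $T$, and it contains $V$ by \eqref{contains}. So the vertex in $T\setminus T^\ast$ belongs to $R(T)$ but not to $V$, a contradiction. By the claim, any other facet of $\Delta(\phi)$ containing $V$ has a strictly smaller torsion class, and so comes after $T$.
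\end{proof}

\begin{Thm}\label{half-space}
The complex $\Delta(\psi)$ is shellable for every admissible form $\psi$.
\end{Thm}

\begin{proof}
We argue by induction on $n$, there being nothing to prove for $n=0$. Choose $\phi$ as in Proposition \ref{orthant}, so that $\Delta(\phi)$ is shellable by Lemma \ref{orthant-shelling}. Since $\psi$ is negative on $O_\psi\setminus\{0\}$, the forms $\phi$ and $\psi$ have the same sign on all positive roots outside the finite set
\[ D:=\{\beta\in\Phi^+:\psi(\beta)<0<\phi(\beta)\}. \]
None of the $p_i$ lies in $D$, because $O_\phi=O_\psi$.

Consider the forms $(1-t)\phi+t\psi$ for $0\leq t\leq1$. On each $\beta\in D$ the sign changes exactly once, from positive to negative, and on the other positive roots it is constant. Two distinct roots $\beta,\gamma\in D$ change sign at the same time only if $\psi$ vanishes on the non-zero vector $\phi(\gamma)\beta-\phi(\beta)\gamma$. After moving $\psi$ inside its chamber, we may assume that this does not happen.

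Let $\chi$ be the form on our segment which vanishes on some given $\beta\in D$. Let $\Sigma'$ and $\Sigma$ be the complexes attached to the admissible forms just before and just after $\chi$. Both are pure of dimension $n-1$, and it suffices to show that if $\Sigma'$ is shellable, then so is $\Sigma$. The two complexes coincide unless $\beta=\dimv M$ for an exceptional module $M$. In that case $\Sigma'$ is the full subcomplex of $\Delta$ on the vertices where $\chi$ is negative, and $\Sigma$ is the full subcomplex on these vertices together with $M$. Thus conditions (1) and (2) of Lemma \ref{gluing} hold for $F=\{M\}$.

Write $M^\perp=\modcat\Gamma$. The positive roots of $\Gamma$ are positive roots of $\Lambda$, and $\beta\notin K_\Gamma$, so $\chi$ restricts to an admissible form on $K_\Gamma$. As $\chi(M)=0$, the isomorphism of Proposition \ref{link} satisfies $\chi(X')=\chi(X)$. Hence $\link_\Sigma\{M\}\cong\Delta_\Gamma(\chi)$, which is shellable by induction. This is condition (3).
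\end{proof}

\section{Critical Modules}

We now fix a linear form $d$ on $K$ such that $d(\alpha_1),\ldots,d(\alpha_n)$ are linearly independent over $\mathbb Q$ and
\begin{equation}\label{growth}
d(\alpha_j)>\sum_{i<j}d(p_i)\langle p_i,p_j\rangle \quad\textrm{for all }j.
\end{equation}
The right hand side involves only $d(\alpha_1),\ldots,d(\alpha_{j-1})$, so such values can be chosen one after another. They are all positive. For $x,y\in K$ we set
\[ h(y):=2d(y)-(y,y) \quad\textrm{and}\quad \psi_x(y):=d(y)-(x,y), \]
so that
\begin{equation}\label{taylor}
h(y)-h(x)=2\psi_x(y-x)-(y-x,y-x).
\end{equation}

We say that a basic rigid module $F$ is critical if there is a vector
\[ x=\sum_{X\in F}a_X\dimv X, \quad\textrm{with all }a_X>0, \]
such that $\psi_x$ vanishes on $\spn F$. For example, the zero module and all exceptional modules are critical.

\begin{Prop}\label{critical}
Let $F$ be critical.
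\begin{enumerate}
\item The symmetric form is positive definite on $\spn F$. In particular the vector $x$ above is unique. We denote it by $x_F$, and write $\psi_F$ for $\psi_x$.
\item An element of $K_0(\Lambda)$ is killed by $\psi_F$ if and only if it lies in $\spn F$.
\item If $F^\perp=\modcat\Gamma$, then $\psi_F$ restricts to an admissible form on $K_\Gamma$.
\item If $\Hom(P(j),F)=0$, then $\psi_F(P(j)[1])<0$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $F$ have $r$ summands. The basic projective generator $Q$ of $F^\perp$ is a rigid module with $n-r$ summands. So the category ${}^\perp Q$, which contains $F$, has $r$ simple objects. Let $\beta_1,\ldots,\beta_r$ be their dimension vectors. Each summand of $F$ is filtered by these objects, so the $\beta_i$ form a basis of $\spn F$, and $x=\sum_ib_i\beta_i$ with $b_i\geq0$. There are no non-zero maps between distinct simple objects, and therefore
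\[ (\beta_i,\beta_j)\leq0\textrm{ for }i\neq j, \quad\textrm{whereas}\quad (x,\beta_i)=d(\beta_i)>0. \]
It follows that every $b_i$ is positive. We can thus write any $y\in\spn F$ as $\sum_iu_ib_i\beta_i$, and then
\[ (y,y)=\sum_iu_i^2b_i(x,\beta_i)-\sum_{i<j}b_ib_j(\beta_i,\beta_j)(u_i-u_j)^2. \]
This is positive unless $y=0$.

(2) By (1), $K$ is the direct sum of $\spn F$ and its orthogonal complement for the symmetric form. Let $\pi$ be the projection onto this complement; it is defined over $\mathbb Q$. The forms $\psi_F$ and $d\pi$ agree on both summands, so they are equal. The claim follows, as $d$ is injective on $K_0(\Lambda)\otimes\mathbb Q$.

(3) Let $G\subseteq W$ be generated by the reflections in the roots $\dimv X$ for $X\in F$. It fixes the orthogonal complement pointwise and acts by isometries on the positive definite lattice $K_0(\Lambda)\cap\spn F$, so it is finite. It fixes no non-zero vector of $\spn F$, so the average of its elements is $\pi$. Thus
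\[ \psi_F(\beta)=\frac1{|G|}\sum_{g\in G}d(g\beta). \]
This is positive for every positive root $\beta$ outside the finite set $\bigcup_{g\in G}\inv(g^{-1})$. In particular, $\psi_F$ is negative on only finitely many positive roots of $\Gamma$. It vanishes on none of them, by (2) and Proposition \ref{link}.

(4) We have $\langle p_j,x\rangle=0$, so $\psi_F(p_j)=d(p_j)-\langle x,p_j\rangle$. As $F$ is rigid, $(X,Y)\geq0$ for all $X,Y\in F$, whence
\[ a_X\leq a_X(X,X)\leq(x,X)=d(X). \]
If $\langle X,p_j\rangle>0$, then $X$ has a non-zero map to $P(j)$. Since $\Lambda$ is hereditary, this forces $X\cong P(i)$ with $i\leq j$, and $i\neq j$ by hypothesis. Using \eqref{growth} we obtain
\[ \langle x,p_j\rangle\leq\sum_{i<j}d(p_i)\langle p_i,p_j\rangle<d(\alpha_j)\leq d(p_j). \qedhere \]
\end{proof}

Given a convex cone $C\subseteq K$, we call $x\in C$ stationary if $\psi_x(y-x)\leq0$ for all $y\in C$. By \eqref{taylor}, every local maximum of $h$ on $C$ is stationary. The next result says that, on the cones which concern us, $h$ behaves as if it were strictly concave.

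\begin{Thm}\label{unique-max}
Let $M_1,\ldots,M_k$ be basic rigid modules such that $C=\bigcup_i\cone M_i$ is convex. Then $C$ has exactly one stationary point. This is the only point at which $h$ attains its maximum on $C$, and it equals $x_F$ for a critical direct summand $F$ of some $M_i$.
\end{Thm}

\begin{proof}
For $y=\sum a_X\dimv X$ in $\cone M_i$, rigidity gives $(y,y)\geq\sum a_X^2$. Hence the sets $\{y\in C:h(y)\geq t\}$ are compact, and $h$ attains its maximum on $C$.

Let $x$ be stationary. It is a combination, with positive coefficients, of the vertices of a direct summand $F$ of some $M_i$. For $X\in F$ and small $\varepsilon$, both $x\pm\varepsilon\dimv X$ lie in $C$, so $\psi_x(X)=0$. Thus $F$ is critical, $x=x_F$, and $\psi_F\leq0$ on $C$. In particular, there are only finitely many stationary points. It remains to prove that there is just one.

We first show that $x$ is a strict local maximum of $h$ on $C$. Fix a Euclidean norm on $K$ such that $|(v,v)|\leq\|v\|^2$ for all $v$, and let $\pi$ be the projection from the previous proof. The cone $C$ is generated by finitely many elements $v\in K_0(\Lambda)$, and by Proposition \ref{critical}(2) each of them satisfies either $\pi v=0$ or $\psi_F(v)<0$. So there is some $c>0$ with $\psi_F(y)\leq-c\|\pi y\|$ for all $y\in C$. Writing $y-x=\pi y+z$ with $z\in\spn F$, we deduce from \eqref{taylor} that
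\[ h(y)-h(x)\leq-2c\|\pi y\|+\|\pi y\|^2-(z,z). \]
By Proposition \ref{critical}(1), this is negative for all $y\in C\setminus\{x\}$ close to $x$.

Next, for an arbitrary $u\in C$, let $f(u)$ be the point of $C$ maximising the strictly concave function
\[ y\mapsto2\psi_u(y-u)-\|y-u\|^2. \]
If $u'$ is the vector representing $\psi_u$ for the Euclidean inner product, then $f(u)$ is the point of the closed convex set $C$ nearest to $u+u'$. Hence $f\colon C\to C$ is continuous. Its fixed points are precisely the stationary points. The displayed function vanishes at $u$ and is bounded above by $h(y)-h(u)$, so $h(f(u))>h(u)$ whenever $u$ is not stationary. Each orbit $u,f(u),f^2(u),\ldots$ therefore stays in a compact set, and has an accumulation point $v$. Both $h(v)$ and $h(f(v))$ equal the limit of $h$ along the orbit, so $v$ is stationary.

Choose pairwise disjoint closed balls $B_x$ in $C$ about the stationary points $x$, so small that $h<h(x)$ on $B_x\setminus\{x\}$. Choose an open ball $B'_x\subseteq B_x$ about $x$ with $f(B'_x)\subseteq B_x$, and a number $t_x<h(x)$ with $h\leq t_x$ on the compact set $B_x\setminus B'_x$. Then
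\[ U_x:=\{u\in B'_x:h(u)>t_x\} \]
is an open neighbourhood of $x$ in $C$, and $f(U_x)\subseteq U_x$. Every orbit enters some $U_x$ and then remains there. So $C$ is the disjoint union of the non-empty open sets $\bigcup_{j\geq0}f^{-j}(U_x)$, one for each stationary point. Since $C$ is connected, there is only one such point.
\end{proof}

\section{The Cluster Complex as a Shellable Complex}

\begin{Thm}\label{Main Thm}
For every basic hereditary artin algebra $\Lambda$, the cluster complex $\Delta$ admits a shelling $T_1,T_2,\ldots$ beginning with the facet $\{P(1)[1],\ldots,P(n)[1]\}$.
\end{Thm}

We prepare for the proof with two lemmas. For a face $V$ we define
\[ m(V):=\max\{h(y):y\in\cone V^+\}. \]
By Theorem \ref{unique-max} the maximum is attained at a single point $x_F$, where $F\subseteq V$ is critical. As the dimension vectors of the vertices of $V$ are linearly independent, this point determines $F$. We call $F$ the core of $V$. A critical module $F$ is its own core, since $x_F$ is stationary in $\cone F$; thus $m(F)=h(x_F)$.

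\begin{Lem}\label{core}
Let $F$ be critical and let $T$ be a facet containing $F$. Then $m(T)\geq m(F)$, and the following are equivalent:
\begin{enumerate}
\item $m(T)=m(F)$;
\item $F$ is the core of $T$;
\item $\psi_F(X)<0$ for all $X\in T\setminus F$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $x_F\in\cone T^+$, which gives the inequality and the equivalence of (1) and (2). By Theorem \ref{unique-max}, these conditions hold if and only if $x_F$ is stationary in $\cone T^+$; that is, if and only if $\psi_F(X)\leq0$ for every module $X\in T\setminus F$. Equality is impossible here by Proposition \ref{critical}(2). For the vertices $P(j)[1]$ of $T$, the inequality in (3) always holds, by Proposition \ref{critical}(4).
\end{proof}

\begin{Lem}\label{descent}
Let $T$ be a facet with core $F$, and let $T^\ast$ be its mutation at a vertex $X\in F$. Then $m(T^\ast)<m(T)$.
\end{Lem}

\begin{proof}
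Write $T=V\cup\{X\}$ and $T^\ast=V\cup\{X^\ast\}$, and set $C=\cone T^+\cup\cone(T^\ast)^+$. We claim that $C$ is convex, that $x_F$ is stationary in $C$, and that $x_F\notin\cone(T^\ast)^+$. The lemma then follows from Theorem \ref{unique-max}.

If $X^\ast$ is not a module, then $C=\cone T^+$ and the first two claims are clear. If $X^\ast$ is a module, then $\dimv X+\dimv X^\ast\in\cone V^+$ by Proposition \ref{exchange}. It follows that $C$ is the convex cone generated by $V^+$, $X$ and $X^\ast$. Also $\psi_F(X)=0$ and $\psi_F\leq0$ on $\cone V^+$, so $\psi_F(X^\ast)\leq0$. Thus $x_F$ is stationary in $C$.

Finally, in the basis of $K$ given by $T$, the coefficient of $\dimv X$ is positive for $x_F$, but in both cases is at most zero on $\cone(T^\ast)^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main Thm}]
For each module $X$ in a face $V$, maximising $h$ along the ray through $\dimv X$ gives
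\[ m(V)\geq d(X)^2/(X,X)>0. \]
Since $\dimv X$ is a root, $(X,X)$ is one of the numbers $(\alpha_i,\alpha_i)$. Hence a bound on $m(V)$ leaves only finitely many possibilities for $\dimv X$, and so for $V$. We can therefore arrange all the critical modules in a finite or infinite sequence $F_0=0,F_1,F_2,\ldots$ along which $m$ is non-decreasing.

Let $\Sigma_k$ be the subcomplex generated by the facets whose core is one of $F_0,\ldots,F_k$. These are finite pure complexes with union $\Delta$, and the only facet of $\Sigma_0$ is $\{P(1)[1],\ldots,P(n)[1]\}$. So it is enough to verify the conditions of Lemma \ref{gluing} for $\Sigma_{k-1}\subseteq\Sigma_k$ and $F=F_k$, where $k\geq1$.

A facet $T$ of $\Sigma_k$ satisfies $m(T)\leq m(F)$. By Lemma \ref{core}, it contains $F$ if and only if its core is $F$, which gives (1). For such a facet and for $X\in F$, Lemma \ref{descent} shows that the mutation of $T$ at $X$ lies in $\Sigma_{k-1}$, which gives (2).

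Now write $F^\perp=\modcat\Gamma$. By Proposition \ref{critical}(3), the form $\psi_F$ is admissible on $K_\Gamma$. It vanishes on $\spn F$, so the isomorphism of Proposition \ref{link} satisfies $\psi_F(X')=\psi_F(X)$. By Lemmas \ref{core} and \ref{pure}, the facets with core $F$ therefore correspond to the facets of $\Delta_\Gamma(\psi_F)$. Hence $F\in\Sigma_k$ and
\[ \link_{\Sigma_k}F\cong\Delta_\Gamma(\psi_F). \]
This is shellable by Theorem \ref{half-space}, which gives (3).
\end{proof}

We turn to the consequences, and assume that $n\geq1$. Geometric realisations carry the usual weak topology. We shall use the theorem of Danaraj and Klee (\cite{DK}, see also \cite[Theorem 11.4]{Bjorner}) that a finite shellable complex in which each ridge lies in at most two facets is a piecewise linear sphere if each ridge lies in exactly two, and is a piecewise linear ball otherwise.

\begin{Cor}\label{contractible}
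If $\Lambda$ is representation-finite, then $\Delta$ is a sphere of dimension $n-1$. Otherwise $\Delta$ is the union of an increasing sequence of subcomplexes, each a ball of dimension $n-1$, and is contractible. Likewise, the link of any face is a sphere if it is finite, and is contractible if it is infinite.
\end{Cor}

\begin{proof}
In the first case $\Delta$ is finite and each ridge lies in two facets. In the second case there are infinitely many indecomposable preprojective modules, all exceptional, so $\Delta$ is infinite. Let $B_k$ be generated by $T_1,\ldots,T_k$. The exchange graph is connected, so some ridge lies in only one facet of $B_k$, and $B_k$ is a ball. Every map from a sphere to $\Delta$ has image in some $B_k$, so $\Delta$ is contractible by Whitehead's theorem. The last statement holds because links are themselves cluster complexes. (The link of a facet is the sphere of dimension $-1$.)
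\end{proof}

Because of its infinite links, $\Delta$ need not be a manifold. Let $\Delta^\circ$ be the union of the open simplices of those non-empty faces whose link is finite.

\begin{Cor}\label{open-ball}
If $\Lambda$ is representation-infinite, then $\Delta^\circ$ is homeomorphic to $\mathbb R^{n-1}$.
\end{Cor}

\begin{proof}
The boundary of the ball $B_k$ is generated by the ridges lying in only one of its facets. The facets of $\Delta$ containing a face $V$ are connected by mutations fixing $V$. Hence the open simplex of $V$ lies in the interior of $B_k$ if and only if all these facets lie in $B_k$. The interiors of the $B_k$ are therefore open in $\Delta$, and they form an increasing sequence with union $\Delta^\circ$. By a theorem of Brown \cite{Brown}, an increasing union of a sequence of open subsets, each homeomorphic to $\mathbb R^{n-1}$, is homeomorphic to $\mathbb R^{n-1}$.
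\end{proof}

The link of a face with $n-2$ vertices is either an infinite line or a cycle of length $4$, $5$, $6$ or $8$, and for the path algebra of a quiver only the lengths $4$ and $5$ occur \cite{Hubery}. When the link is a cycle, the facets containing the face form a cycle in the exchange graph, which we call a cycle of rank two. The passage from shellings to such cycles is also made in \cite{DIJ}; we include the short argument.

\begin{Cor}\label{pi1}
The fundamental group of the exchange graph is generated by the loops which follow a path from the base point, go once around a cycle of rank two, and return along the same path.
\end{Cor}

\begin{proof}
Let $G_k$ be the full subgraph on $T_1,\ldots,T_k$, which is connected. Every loop lies in some $G_k$, so it suffices to prove the statement for these graphs, by induction on $k$. The neighbours of $T_k$ in $G_k$ are its mutations at the vertices of $R_k$. Take distinct $X,Y\in R_k$, and put $V=T_k\setminus\{X,Y\}$. In the induced shelling of the graph $\link_\Delta V$, the edges preceding $\{X,Y\}$ form a connected subgraph containing both $X$ and $Y$. So this link is a cycle, with $\{X,Y\}$ as its last edge. Thus any two edges of $G_k$ at $T_k$ lie on a cycle of rank two whose other edges are in $G_{k-1}$. The loops around these cycles, together with $\pi_1(G_{k-1})$, generate $\pi_1(G_k)$.
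\end{proof}

Every acyclic skew-symmetrisable matrix arises from an hereditary algebra $\Lambda$ over a finite field, and the exchange graph of the associated cluster algebra is isomorphic to that of $\Delta_\Lambda$, with cluster variables corresponding to vertices; see \cite{CK} for quivers and \cite{Rupel} for valued quivers. This graph does not depend on the choice of coefficients \cite{Nakanishi}. Corollary \ref{pi1} therefore proves the conjecture of \cite{Warkentin,KY} for all acyclic cluster algebras.

\end{document}
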